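\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mx}[1]{\|#1\|_{\max}}

\title[Small deviations by row replacement]{Small deviations of the largest eigenvalue of Wigner matrices by row replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

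\begin{document}

\begin{abstract}
We give a short proof of the Erd\H{o}s--Xu small deviation estimates for the largest eigenvalue of real symmetric and complex Hermitian Wigner matrices with bounded moments. We replace the rows by Gaussian ones, one at a time, and follow the argument of the characteristic polynomial at a single point. The only input about non-Gaussian matrices is the weak local semicircle law.
\end{abstract}

\maketitle

\section{Introduction and main result}

The largest eigenvalue $\lambda_N$ of a Wigner matrix fluctuates on the scale $N^{-2/3}$ according to the Tracy--Widom law. This was found for Gaussian matrices in \cite{TW94,TW96} and extended to other entry distributions in \cite{S99,TV10,EYY12}, among other works. A limit theorem says little about rare events. Even the quantitative version in \cite{SX22} has an additive error $N^{-1/3+\epsilon}$, which hides all events of smaller probability. Erd\H{o}s and Xu \cite{EX23} showed that the Gaussian tail bounds nevertheless hold for general Wigner matrices throughout the \emph{small deviation regime}, where the probabilities are arbitrary negative powers of $N$. The purpose of this note is to prove their theorem by a simpler method.

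We begin with the Gaussian results. The GOE ($\beta=1$) and the GUE ($\beta=2$), jointly called G$\beta$E, are the $N\times N$ real symmetric and complex Hermitian random matrices with density proportional to $\exp(-\frac{\beta N}{4}\Tr H^2)$. Eigenvalues are ordered as $\lambda_1\le\dots\le\lambda_N$. Paquette and Zeitouni \cite{PZ17} proved that there are numerical constants $C,\delta>0$ such that
\begin{equation}\label{gue}
\P^{\mathrm{GUE}}\big(N^{2/3}(\lambda_N-2)\ge x\big)\le Cx^{-3/2}e^{-\frac43x^{3/2}},\qquad 1\le x\le\delta N^{1/6}.
\end{equation}
Ledoux and Rider \cite{LR10} proved that there is a numerical constant $C_0>0$ such that, for $\beta=1,2$,
\begin{equation}\label{gauss_left}
\P^{\mathrm{G}\beta\mathrm{E}}\big(N^{2/3}(\lambda_N-2)\le -x\big)\le C_0e^{-\beta x^3/C_0},\qquad 0<x\le N^{2/3}.
\end{equation}
The GOE analogue of \eqref{gue} was obtained in \cite{EX23} from the Pfaffian one-point function and the asymptotics of Hermite polynomials. It also follows from the next inequality, which we derive in the Appendix from the superposition identity of Forrester and Rains \cite{FR01}.

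\begin{lemma}\label{lemma_goe}
For all $N\ge1$ and $t\in\R$ we have $\P^{\mathrm{GOE}}(\lambda_N>t)^2\le\P^{\mathrm{GUE}}(\lambda_N>t)$.
\end{lemma}

Taking the square root of \eqref{gue} gives both the correct exponent and the correct prefactor for the GOE. Thus, for $\beta=1,2$,
\begin{equation}\label{gauss_right}
\P^{\mathrm{G}\beta\mathrm{E}}\big(N^{2/3}(\lambda_N-2)>x\big)\le Cx^{-\frac{3\beta}{4}}e^{-\frac{2\beta}{3}x^{3/2}},\qquad 1\le x\le\delta N^{1/6}.
\end{equation}

\subsection{Main result}
A \emph{Wigner matrix} is an $N\times N$ Hermitian matrix $H$ whose entries $(H_{ij})_{i\le j}$ are independent and satisfy
\begin{equation}\label{wigner}
\E H_{ij}=0,\qquad \E|H_{ij}|^2=\frac1N\quad(i\ne j),\qquad \E|\sqrt N H_{ij}|^r\le\mu_r\quad(r=2,3,\dots),
\end{equation}
with constants $\mu_r$ independent of $N,i,j$. It belongs to the class $\beta=1$ if it is real, and to the class $\beta=2$ if $\E H_{ij}^2=0$ for $i\ne j$. The entries need not be identically distributed, and the diagonal variances need not be equal.

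\begin{theorem}[Erd\H{o}s--Xu \cite{EX23}]\label{main}
Let $H$ be a Wigner matrix of class $\beta\in\{1,2\}$ and fix $M>0$. There is a constant $C$ such that, for all $N\ge N_0(M)$,
\begin{align}
\P\big(N^{2/3}(\lambda_N-2)>x\big)&\le Cx^{-\frac{3\beta}{4}}e^{-\frac{2\beta}{3}x^{3/2}},&&1\le x\le M(\log N)^{2/3},\label{right}\\
\P\big(N^{2/3}(\lambda_N-2)<-x\big)&\le Ce^{-\beta x^3/C_0},&&1\le x\le M(\log N)^{1/3},\label{left}
\end{align}
where $C_0$ is the constant in \eqref{gauss_left}.
\end{theorem}

We deduce this from a comparison of tail probabilities with a small \emph{relative} error.

\begin{theorem}\label{tails}
Let $H,H'$ be Wigner matrices of the same class, and put $\ell=N^{-3/4}$. For any $D>0$, all $N\ge N_0(D)$ and all $E$ with $|E-2|\le N^{-1/8}$,
\begin{align*}
\P\big(\lambda_N(H)\ge E+\ell\big)&\le(1+N^{-1/200})\,\P\big(\lambda_N(H')>E-\ell\big)+N^{-D},\\
\P\big(\lambda_N(H)\le E-\ell\big)&\le(1+N^{-1/200})\,\P\big(\lambda_N(H')<E+\ell\big)+N^{-D}.
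\end{align*}
\end{theorem}

Since $H$ and $H'$ may be exchanged, Theorem~\ref{tails} transfers lower bounds as well. Since $\ell=o(N^{-2/3})$, it also contains the universality of the Tracy--Widom law. We have not optimized the exponents.

The proof in \cite{EX23} differentiates a Green function observable along a matrix flow and applies a cumulant expansion. It uses eigenvalue rigidity and the optimal entrywise and isotropic local laws, and it ends by iterating a hierarchy of differential inequalities at shifted energies. The later tail estimates in \cite[Proposition~2.1]{BCEHK25} rely on the same comparison.

Our proof needs none of these steps. The observable is $\arg\det(z-H)$ at one point $z$ just above the real axis, which counts the eigenvalues to the right of $\Re z$. By Schur's formula, its dependence on a given row of $H$ is through one small complex number, which is a quadratic polynomial in that row. A Taylor expansion and a count of indices show that replacing the row changes the expectation of a logistic function of the observable by a factor $1+O(N^{-1-c})$. Multiplying $N$ such factors gives Theorem~\ref{tails}.

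Several ingredients have precedents. Lindeberg's replacement method was brought to random matrices by Chatterjee \cite{C06}. It was applied at the edge in \cite{TV10,EYY12}, one entry at a time, and the use of a smoothed eigenvalue count there comes from \cite{EYY12}. Replacing a whole column and expanding in quadratic forms is the method of Pillai and Yin \cite{PY14} for sample covariance matrices; see \cite{CL26} for a recent use. This is the closest precedent for our argument, although it relies on optimal local laws and yields additive errors. Multiplicative stability under replacements was exploited by Tao and Vu \cite{TV13} for entries with vanishing third moment, and regularized log-determinants are compared in \cite{BM19}. The contribution here is the observation that, for the argument of the determinant, row replacement requires only two matching moments and a weak a priori bound.

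\medskip
\noindent\emph{Notation.} The constants $C$, the implicit constants in $O(\cdot)$ and the thresholds $N_0$ may depend on the sequence $(\mu_r)$, which we enlarge so that \eqref{wigner} holds for the Gaussian ensembles. They never depend on $E$ or on matrix indices. An event has \emph{overwhelming probability} if, for every $D>0$, its probability is at least $1-N^{-D}$ for $N\ge N_0(D)$. Estimates containing $O(N^{-D})$ hold for every fixed $D$, and $N$ is always large. For a square matrix $A$ we write $\mx{A}=\max_{i,j}|A_{ij}|$, $\Re A=(A+A^*)/2$ and $\Im A=(A-A^*)/2\ii$. The function $\arg$ takes values in $(-\pi,\pi]$.

\section{Proof of Theorem \ref{main}}

Throughout this section $|E-2|\le N^{-1/8}$ and
\begin{equation}\label{parameters}
\ell=N^{-3/4},\qquad \eta=N^{-19/20},\qquad z=E+\ii\eta,\qquad \Psi=N^{-1/100},\qquad K=(\log N)^2.
\end{equation}

\subsection{The weak local law}
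For $\Im\zeta>0$ let $G(\zeta)=(H-\zeta)^{-1}$ and $m_N(\zeta)=N^{-1}\Tr G(\zeta)$. The Stieltjes transform $m_{sc}(\zeta)$ of the semicircle law satisfies $m_{sc}^2+\zeta m_{sc}+1=0$ and $|m_{sc}|\le1$. The equation can be written as $(m_{sc}+1)^2=(2-\zeta)m_{sc}$, so
\begin{equation}\label{msc}
|m_{sc}(\zeta)+1|\le|\zeta-2|^{1/2}.
\end{equation}

\begin{theorem}[Weak local law, \cite{BK17}]\label{local}
Let $H$ be a Wigner matrix and fix $\tau,\epsilon>0$. For each $\zeta$ with $|\Re\zeta|\le5$ and $N^{-1+\tau}\le\Im\zeta\le1$,
\[
\mx{G(\zeta)-m_{sc}(\zeta)I}\le N^{\epsilon}(N\Im\zeta)^{-1/4}
\]
with overwhelming probability, uniformly in $\zeta$.
\end{theorem}

This is \cite[Proposition~5.1]{BK17}, and it is also contained in the stronger \cite[Theorem~2.6]{BK17}. The definition of a Wigner matrix there allows general diagonal variances, as in \eqref{wigner}. The estimate is uniform over all matrices satisfying \eqref{wigner} with given $(\mu_r)$, since it applies to any sequence of such matrices.

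We use Theorem~\ref{local} at the two points $z$ and $E+\ii\ell$. At both, the right side of \eqref{msc} is at most $2N^{-1/16}$. Moreover $N\eta=N^{1/20}$, $(N\eta)^{-1/4}=N^{-1/80}$ and $(N\ell)^{-1/4}=N^{-1/16}$. Taking $\epsilon$ small, we find that with overwhelming probability
\begin{equation}\label{input}
\mx{G(z)+I}\le\Psi,\qquad N\eta\,|m_N(E+\ii\ell)+1|\le\tfrac14.
\end{equation}

\subsection{Link of the tail distribution to the characteristic polynomial}
For a Hermitian matrix $A$ of any size, define
\[
\X(A)=\sum_j\arg\big(z-\lambda_j(A)\big).
\]
Each summand lies in $(0,\pi)$, and $\X(A)$ is an argument of $\det(z-A)$.

\begin{lemma}\label{count}
Let $H$ be a Wigner matrix. With overwhelming probability,
\[
\pi\,\#\{j:\lambda_j\ge E+\ell\}-\tfrac12\;\le\;\X(H)-N\eta\;\le\;\pi\,\#\{j:\lambda_j>E-\ell\}+\tfrac12.
\]
\end{lemma}

\begin{proof}
For $t\in\R$ put
\[
g(t)=\arg(t+\ii\eta)-\frac{\eta t}{t^2+\ell^2},\qquad w(t)=\frac{\eta\ell}{t^2+\ell^2}.
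\]
We claim that
\begin{equation}\label{scalar}
\pi\one_{t\le-\ell}-w(t)\le g(t)\le\pi\one_{t<\ell}+w(t).
\end{equation}
If $t\ge\ell$, then $\eta t/(t^2+\eta^2)\le\arctan(\eta/t)\le\eta/t$ and $\eta\le\ell$ give $0\le g(t)\le(\ell/t)w(t)\le w(t)$. The case $t\le-\ell$ follows from $g(-t)=\pi-g(t)$. If $|t|<\ell$, the first term of $g(t)$ lies in $(0,\pi)$ and the second has modulus at most $w(t)$. This proves \eqref{scalar}.

Now sum \eqref{scalar} over $t=E-\lambda_j$. With $\Delta=N\eta\,(m_N(E+\ii\ell)+1)$ we have
\[
\sum_jg(E-\lambda_j)=\X(H)-N\eta+\Re\Delta,\qquad \sum_jw(E-\lambda_j)=\Im\Delta,
\]
and $|\Delta|\le\frac14$ with overwhelming probability by \eqref{input}.
\end{proof}

We turn $\X$ into an approximate indicator using the logistic functions
\[
F_\pm(s)=\frac{1}{1+e^{\mp K(s-N\eta-\pi/2)}},\qquad F_++F_-=1.
\]
On the event of Lemma~\ref{count}, the quantity $\X(H)-N\eta-\pi/2$ is at least $1$ if $\lambda_N\ge E+\ell$, and at most $-1$ if $\lambda_N\le E-\ell$. Since $e^{-K}=O(N^{-D})$, it follows that
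\begin{equation}\label{sandwich}
\begin{aligned}
\P(\lambda_N\ge E+\ell)-O(N^{-D})&\le\E F_+(\X(H))\le\P(\lambda_N>E-\ell)+O(N^{-D}),\\
\P(\lambda_N\le E-\ell)-O(N^{-D})&\le\E F_-(\X(H))\le\P(\lambda_N<E+\ell)+O(N^{-D}).
\end{aligned}
\end{equation}
Let $F$ be either $F_+$ or $F_-$. Then $0<F<1$ and $F'=\pm KF(1-F)$. Differentiating this equation repeatedly, and integrating $|(\log F)'|\le K$, we get
\begin{equation}\label{logistic}
|F^{(j)}(s)|\le C_jK^jF(s),\qquad F(s+u)\le e^{K|u|}F(s)\qquad(s,u\in\R,\ j\ge1).
\end{equation}
These bounds will make the errors proportional to the quantity being estimated.

\subsection{Proof of Theorem \ref{main}}
Both theorems follow from one comparison estimate.

\begin{proposition}\label{comparison}
Let $H,H'$ be Wigner matrices of the same class, and let $F\in\{F_+,F_-\}$. Then
\[
\E F(\X(H))\le(1+N^{-1/200})\,\E F(\X(H'))+O(N^{-D}).
\]
\end{proposition}

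\begin{proof}[Proof of Theorems \ref{tails} and \ref{main}]
Theorem~\ref{tails} follows by combining Proposition~\ref{comparison} with the lower bounds in \eqref{sandwich} for $H$ and the upper bounds in \eqref{sandwich} for $H'$.

In Theorem~\ref{main} we may assume $x\ge2$, after increasing $C$. Put $y=x-2N^{-1/12}$. Apply Theorem~\ref{tails} with $H'$ Gaussian, taking $E=2+N^{-2/3}x-\ell$ for the right tail and $E=2-N^{-2/3}x+\ell$ for the left tail. By \eqref{gauss_right} and \eqref{gauss_left}, the probabilities in \eqref{right} and \eqref{left} are at most
\[
2Cy^{-\frac{3\beta}{4}}e^{-\frac{2\beta}{3}y^{3/2}}+N^{-D}\qquad\text{and}\qquad 2C_0e^{-\beta y^3/C_0}+N^{-D},
\]
respectively. Since $2\le x\le M(\log N)^{2/3}$, we have $y\ge x/2$ and
\[
x^{3/2}-y^{3/2}\le x^3-y^3\le6x^2N^{-1/12}\le1.
\]
So replacing $y$ by $x$ costs only a constant factor. Finally, in the stated ranges of $x$, the expressions $x^{-3\beta/4}e^{-\frac{2\beta}{3}x^{3/2}}$ and $e^{-\beta x^3/C_0}$ are at least $N^{-D}$ for $D=1+2M^{3/2}+2M^3/C_0$. This absorbs the additive errors.
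\end{proof}

For Proposition~\ref{comparison} we need the following count. It is the only place where the moments of $H$ and $H'$ are compared.

\begin{lemma}\label{moments}
Let $H,H'$ be Wigner matrices of the same class and let $1\le k\le N$. Put $d=H_{kk}$ and $h=(H_{ik})_{i\ne k}$, and define $d',h'$ likewise from $H'$. For fixed integers $j,n\ge0$ and deterministic $(N-1)\times(N-1)$ matrices $A_1,\dots,A_n$,
\[
\Big|\E\Big[d^{\,j}\prod_{\alpha=1}^nh^*A_\alpha h\Big]-\E\Big[(d')^j\prod_{\alpha=1}^n(h')^*A_\alpha h'\Big]\Big|\le\frac{C_{j,n}}{N}\prod_{\alpha=1}^n\mx{A_\alpha}.
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $\mx{A_\alpha}\le1$. Write
\[
S=\E\prod_{\alpha=1}^nh^*A_\alpha h=\sum_{a_1,b_1,\dots,a_n,b_n}\ \prod_{\alpha=1}^n(A_\alpha)_{a_\alpha b_\alpha}\ \E\prod_{\alpha=1}^n\overline{h_{a_\alpha}}\,h_{b_\alpha},
\]
and define $S'$ likewise. Each summand is $O(N^{-n})$, and it vanishes if some value occurs exactly once among the $2n$ indices. Hence only tuples with at most $n$ distinct values contribute, and $S,S'=O(1)$.

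If a contributing tuple has exactly $n$ distinct values, then each occurs exactly twice. The summand then involves only second moments, so it is the same in $S$ and $S'$. The other contributing tuples have at most $n-1$ distinct values, so there are $O(N^{n-1})$ of them. Thus $S-S'=O(N^{-1})$.

Finally, $d$ is independent of $h$, and $d'$ of $h'$. The moments $\E d^{\,j}$ and $\E(d')^j$ coincide for $j=0,1$, and both are $O(N^{-1})$ for $j\ge2$. The claim follows.
\end{proof}

\begin{remark}
Lemma~\ref{moments} gains a factor $N^{-1}$ per row whatever the third moments are, because a product of quadratic forms has even degree. This is why no isotropic law is needed. As there are $N$ rows, it remains to gain some small power of $N$. It will come from the fact that the imaginary part of the resolvent is small near the edge.
\end{remark}

\begin{proof}[Proof of Proposition \ref{comparison}]
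\emph{Step 1: Reduction to one row.}
It suffices to prove that
\begin{equation}\label{one_row}
\big|\E F(\X(H))-\E F(\X(H'))\big|\le\frac{CK^{101}\Psi}{N}\,\E F(\X(H'))+O(N^{-D})
\end{equation}
when $H$ and $H'$ coincide outside the $k$-th row and column, for some $k$. Indeed, in the general case take $H$ and $H'$ independent. Let $H_k$ have the entries of $H'$ in its upper left $k\times k$ block and the entries of $H$ elsewhere. Each $H_k$ is a Wigner matrix of the same class and with the same constants. Also $H_0=H$, $H_N=H'$, and $H_{k-1},H_k$ coincide outside the $k$-th row and column. Applying \eqref{one_row} $N$ times gives
\[
\E F(\X(H))\le e^{CK^{101}\Psi}\big(\E F(\X(H'))+O(N^{1-D})\big),
\]
and $e^{CK^{101}\Psi}\le1+N^{-1/200}$ for large $N$.

\smallskip
\emph{Step 2: Schur's formula.}
Let $B$ be the common minor of $H$ and $H'$ obtained by deleting the $k$-th row and column. Let $d,h$ be as in Lemma~\ref{moments}; they are independent of $B$. Set
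\[
R=(B-z)^{-1},\qquad s=\X(B),\qquad \xi=z-1-d+h^*Rh.
\]
With $G=G(z)$, the Schur complement formulas read
\begin{equation}\label{schur}
\det(z-H)=(1+\xi)\det(z-B),\qquad G_{kk}=-\frac1{1+\xi},\qquad R_{ij}=G_{ij}-\frac{G_{ik}G_{kj}}{G_{kk}}\quad(i,j\ne k).
\end{equation}
The first of them gives
\begin{equation}\label{increment}
\X(H)=s+\arg(1+\xi)
\end{equation}
modulo $2\pi$. The eigenvalues of $B$ interlace those of $H$, and $\lambda\mapsto\arg(z-\lambda)$ is increasing with values in $(0,\pi)$. Hence $0<\X(H)-s<\pi$, and \eqref{increment} holds exactly.

The event $\Xi=\{\mx{G+I}\le\Psi\}$ has overwhelming probability by \eqref{input}. On $\Xi$, the last two formulas in \eqref{schur} give $|\xi|\le2\Psi$ and $\mx{R+I}\le2\Psi$. In particular, $\Xi$ is contained in the event
\[
\Omega=\{\mx{R+I}\le2\Psi\},
\]
which depends only on $B$.

\smallskip
\emph{Step 3: Taylor expansion.}
On the disc $|p+\ii q|\le2\Psi$, where $p,q$ are real, consider
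\[
\varphi(p,q)=F\big(s+\arg(1+p+\ii q)\big).
\]
Here $\arg(1+p+\ii q)$ is $O(\Psi)$ and has bounded derivatives of each fixed order. Since $K\Psi\to0$, the bounds \eqref{logistic} show that on this disc
\begin{equation}\label{comparable}
\tfrac12F(s)\le\varphi\le2F(s),
\end{equation}
and that all partial derivatives of $\varphi$ of order at most $101$ are $O(K^{101}F(s))$. Moreover, $\varphi(p,0)=F(s)$ does not depend on $p$, so \emph{every nonconstant monomial in the Taylor series of $\varphi$ contains $q$}. We expand to order $100$, which is chosen so that $\Psi^{101}=\Psi/N$. This gives
\begin{equation}\label{taylor}
\varphi(p,q)=F(s)+T(p,q)+O\Big(\frac{K^{101}\Psi}{N}F(s)\Big),\qquad
T(p,q)=\sum_{\substack{a\ge0,\ b\ge1\\ a+b\le100}}c_{ab}\,p^aq^b,
\end{equation}
where the coefficients depend only on $B$ and satisfy $|c_{ab}|\le CK^{101}F(s)$.

From now on let $p$ and $q$ be the real and imaginary parts of $\xi$, that is,
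\begin{equation}\label{pq}
p=E-1-d+h^*(\Re R)h,\qquad q=\eta+h^*(\Im R)h.
\end{equation}
On $\Xi$ we have $F(\X(H))=\varphi(p,q)$ by \eqref{increment}, and \eqref{taylor} applies. To control the complement, note that $|\xi|\le4+|d|+\eta^{-1}\|h\|^2$ always, so $\E|T(p,q)|^2\le N^C$. By the Cauchy--Schwarz inequality, $\E[\one_{\Xi^c}(1+|T(p,q)|)]=O(N^{-D})$. We may therefore take expectations on $\Xi$ and then replace $\Xi$ by $\Omega$, obtaining
\begin{equation}\label{expansion}
\E F(\X(H))=\E\big[\one_\Omega\big(F(s)+T(p,q)\big)\big]+O\Big(\frac{K^{101}\Psi}{N}\Big)\E F(s)+O(N^{-D}).
\end{equation}
The same formula holds for $H'$, with the same $\Omega$, $s$ and $T$, and with $p',q'$ defined by \eqref{pq} from $d',h'$.

\smallskip
\emph{Step 4: Matching the moments.}
Condition on a value of $B$ in $\Omega$. Then
\[
\mx{\Re R}\le2,\qquad \mx{\Im R}=\mx{\Im(R+I)}\le2\Psi,\qquad \eta\le\Psi.
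\]
Let $b\ge1$ and $a+b\le100$, and multiply out $p^aq^b$ using \eqref{pq}. The result is a bounded number of terms of the form $\gamma\,d^{\,j}\prod_\alpha h^*A_\alpha h$, where $\gamma$ is deterministic and $A_\alpha\in\{\Re R,\Im R\}$. Each factor $q$ contributes either $\eta$ or $\Im R$, and there is at least one such factor. So every term satisfies $|\gamma|\prod_\alpha\mx{A_\alpha}\le C\Psi$, and Lemma~\ref{moments} yields
\[
\big|\E[p^aq^b\mid B]-\E[(p')^a(q')^b\mid B]\big|\le\frac{C\Psi}{N}\qquad\text{on }\Omega.
\]
Subtracting the two versions of \eqref{expansion} and using the bound on $c_{ab}$, we get
\[
\big|\E F(\X(H))-\E F(\X(H'))\big|\le\frac{CK^{101}\Psi}{N}\,\E F(s)+O(N^{-D}).
\]
Finally, \eqref{increment} and \eqref{comparable} for $H'$ show that $F(s)\le2F(\X(H'))$ with overwhelming probability. Hence $\E F(s)\le2\E F(\X(H'))+O(N^{-D})$, which proves \eqref{one_row}.
\end{proof}

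\section{Appendix: Proof of Lemma \ref{lemma_goe}}

Let $W$ and $\widetilde W$ be independent real symmetric matrices of sizes $N$ and $N+1$. In both, let the upper triangular entries be independent centered Gaussians of variance $(1+\delta_{ij})/N$. The identity of Forrester and Rains \cite[Theorem~5.2]{FR01} states the following. If the $2N+1$ eigenvalues of $W$ and $\widetilde W$ are listed together in decreasing order, then those in positions $2,4,\dots,2N$ have the joint law of the eigenvalues of the $N\times N$ GUE. (The weights $e^{-x^2/2}$ and $e^{-x^2}$ in \cite{FR01} correspond to our normalization after all three matrices are multiplied by $\sqrt{N/2}$.) Using this identity to carry tail bounds from the GUE to the GOE is a known device; see \cite{L07,L09}.

If each of $W$ and $\widetilde W$ has an eigenvalue above $t$, then the second element of the list exceeds $t$. By independence,
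\[
\P^{\mathrm{GUE}}(\lambda_N>t)\ge\P\big(\lambda_{\max}(W)>t\big)\,\P\big(\lambda_{\max}(\widetilde W)>t\big).
\]
Both $W$ and the upper left $N\times N$ block of $\widetilde W$ are GOE matrices, and $\lambda_{\max}(\widetilde W)$ is at least the largest eigenvalue of that block. So each factor on the right is at least $\P^{\mathrm{GOE}}(\lambda_N>t)$. \qed

\begin{thebibliography}{99}

\bibitem{BCEHK25} Z. Bao, G. Cipolloni, L. Erd\H{o}s, J. Henheik, O. Kolupaiev, \emph{Law of fractional logarithm for random matrices}, arXiv:2503.18922.

\bibitem{BK17} F. Benaych-Georges, A. Knowles, \emph{Lectures on the local semicircle law for Wigner matrices}, in: Advanced Topics in Random Matrices, Panor. Synth\`eses 53, Soc. Math. France, 2017; arXiv:1601.04055.

\bibitem{BM19} P. Bourgade, K. Mody, \emph{Gaussian fluctuations of the determinant of Wigner matrices}, Electron. J. Probab. 24 (2019); arXiv:1811.06815.

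\bibitem{C06} S. Chatterjee, \emph{A generalization of the Lindeberg principle}, Ann. Probab. 34 (2006), 2061--2076.

\bibitem{CL26} G. Chen, X. Lyu, \emph{Tracy--Widom law for sample covariance matrices under quadratic form concentration}, arXiv:2610.41416.

\bibitem{EX23} L. Erd\H{o}s, Y. Xu, \emph{Small deviation estimates for the largest eigenvalue of Wigner matrices}, Bernoulli 29 (2023), 1063--1079; arXiv:2112.12093.

\bibitem{EYY12} L. Erd\H{o}s, H.-T. Yau, J. Yin, \emph{Rigidity of eigenvalues of generalized Wigner matrices}, Adv. Math. 229 (2012), 1435--1515.

\bibitem{FR01} P. J. Forrester, E. M. Rains, \emph{Interrelationships between orthogonal, unitary and symplectic matrix ensembles}, in: Random Matrix Models and Their Applications, MSRI Publ. 40, Cambridge Univ. Press, 2001, 171--207.

\bibitem{L07} M. Ledoux, \emph{Deviation inequalities on largest eigenvalues}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1910, Springer, 2007, 167--219.

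\bibitem{L09} M. Ledoux, \emph{A recursion formula for the moments of the Gaussian orthogonal ensemble}, Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009), 754--769.

\bibitem{LR10} M. Ledoux, B. Rider, \emph{Small deviations for beta ensembles}, Electron. J. Probab. 15 (2010), 1319--1343.

\bibitem{PZ17} E. Paquette, O. Zeitouni, \emph{Extremal eigenvalue correlations in the GUE minor process and a law of fractional logarithm}, Ann. Probab. 45 (2017), 4112--4166; arXiv:1505.05627.

\bibitem{PY14} N. S. Pillai, J. Yin, \emph{Universality of covariance matrices}, Ann. Appl. Probab. 24 (2014), 935--1001.

\bibitem{SX22} K. Schnelli, Y. Xu, \emph{Convergence rate to the Tracy--Widom laws for the largest eigenvalue of Wigner matrices}, Comm. Math. Phys. 393 (2022), 839--907.

\bibitem{S99} A. Soshnikov, \emph{Universality at the edge of the spectrum in Wigner random matrices}, Comm. Math. Phys. 207 (1999), 697--733.

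\bibitem{TV10} T. Tao, V. Vu, \emph{Random matrices: universality of local eigenvalue statistics up to the edge}, Comm. Math. Phys. 298 (2010), 549--572.

\bibitem{TV13} T. Tao, V. Vu, \emph{Random matrices: sharp concentration of eigenvalues}, Random Matrices Theory Appl. 2 (2013), 1350007.

\bibitem{TW94} C. A. Tracy, H. Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. 159 (1994), 151--174.

\bibitem{TW96} C. A. Tracy, H. Widom, \emph{On orthogonal and symplectic matrix ensembles}, Comm. Math. Phys. 177 (1996), 727--754.

\end{thebibliography}

\end{document}
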